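# A Short Proof of the Bounds for Group Testing with Sparse Codewords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that at most $d$ of $n$ items are defective and that each item may enter at most $ld+1$ tests. Inan, Kairouz and Özgür showed that a $d$-disjunct design then needs $\Omega(d^{2/(l+1)}n^{1/(l+1)})$ tests, while the Kautz–Singleton construction uses $(ld+1)n^{1/(l+1)}$. Their lower bound sorts the codewords into $l+1$ classes, relies on a separate bound of Bassalygo, and needs a concavity argument when $l=1$.

We replace these steps by one inequality. It is proved by splitting a codeword at random into $d$ parts and taking a union bound, and it treats all codewords alike. It yields the theorem for every $l$ with the same or better constants. It also shows that the Kautz–Singleton construction is optimal within a factor $1-1/d$ whenever it applies. The noisy versions follow with small changes.

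## I. Introduction

Non-adaptive group testing seeks a set of at most $d$ defective items among $n$ by means of $t$ tests chosen in advance. Each test reports whether a given pool of items contains a defective one. The standard zero-error designs are the $d$-disjunct matrices of Kautz and Singleton [2], whose rows are tests and whose columns, or codewords, are items.

Motivated by energy-limited random access, Inan, Kairouz and Özgür [1] asked how many tests are needed when every column has weight at most $w=ld+1$. Their main result [1, Theorems 4 and 5] has two sides. The Kautz–Singleton construction achieves $t=wn^{1/(l+1)}$ whenever $n^{1/(l+1)}$ is a prime power that is at least $w$. Conversely, $t\ge\min\{\sqrt{nd(d+1)},\,n\}$ for $l=1$, and for $l\ge2$,

$$
t^{l+1}\ge C_{d,l}\,n,\qquad C_{d,l}=\frac{(l-1)^{l+1}(d-1)^{l+1}}{2e^l(l-1)(d-1)^{l-1}+1}. \tag{1}
$$

This note gives a short, self-contained proof of these statements.

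One correction is needed. Inequality (1) is stated in [1] for all $d,n,l\ge2$, but its proof uses $t\ge l$ and $t\ge\binom{d+2}{2}$. We assume only the weaker condition $t\ge\max\{d,l\}$. Neither half of this condition can be dropped. The $2\times2$ identity matrix is $d$-disjunct for every $d$, and it violates (1) for both $(d,l)=(10,2)$ and $(d,l)=(2,10)$.

### A. Comparison with Prior Work

The proof in [1] counts private sets, that is, sets of rows contained in exactly one column. It defines $l+1$ classes of columns according to their weights and the sizes of their private sets, and bounds each class. For $l\ge2$ it merges these bounds using Bassalygo's inequality $t\ge\min\{\binom{d+2}{2},n\}$ (see [3], and [9] for a recent sharpening). For $l=1$ it minimizes a concave function of the class sizes. Our proof of the main theorem needs no classes, no auxiliary bound on $t$ and no optimization. Table I compares the conclusions.

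| Setting | This note | Inan et al. [1] |
|---|---|---|
| $l=1$ | $\min\{d(d+1),n\}$ | $\min\{d(d+1),n\}$ |
| $l\ge2$, $\ t\ge\max\{d,l\}$ | $\frac12\,l!\,d^2$ | $C_{d,l}<\frac12\left(\frac{l-1}{e}\right)^l(d-1)^2$ |
| $n\ge(d+l)^{l+1}$ | $w(w-1)\cdots(w-l)$ | as above |

*Table I. Lower bounds on $t^{l+1}/n$. The Kautz–Singleton construction attains $w^{l+1}$.*

The closest other work concerns columns of weight exactly $w$, in the language of uniform cover-free families. Erdős, Frankl and Füredi [4] proved that $n\le\binom t{l+1}/\binom{w-1}{l}$ for all $t$, and that $n\le\binom t{l+1}/\binom w{l+1}$ for large $t$. Chin [8] recently proved the latter bound for $t>w+(d-1)(w-l)$, by comparing the $(l+1)$-sets that lie in no column with those that lie in several. After light columns are padded with extra rows, Chin's theorem also gives the order of magnitude in our Theorem 2. The argument below needs neither equal weights nor this threshold.

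Our ingredients are classical. Private sets go back to [3], [4]. So does the observation that one of any $d$ parts of a column must be private, and [8] averages over partitions with the same part sizes as ours. The union bound is modeled on Erdős's argument for coloring hypergraphs [5], and Lemma 1 is the LYM inequality with Lubell's proof [6]. The step that we have not found in earlier work is to apply both to the *minimal* private sets of all sizes at once. This is what removes the case analysis.

### B. Paper Organization

Section II fixes notation and recalls two standard tools. Section III proves the main theorem and its sharpening, and then states the noisy versions, which are proved in the Appendix. Section IV contains closing remarks. We do not revisit the results of [1] on sparse tests or decoding.

## II. Preliminaries

Throughout, $d,n\ge2$ and $l\ge1$ are integers, and $[m]=\{1,\dots,m\}$. We identify each column of a $t\times n$ binary matrix with its support in $[t]$. The weight of a column is the size of this set.

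### A. Disjunct Matrices and Private Sets

**Definition 1.** A matrix is *$d$-disjunct* if no column is contained in the union of at most $d$ other columns. For an integer $\nu\ge0$, it is *$(d,\nu)$-disjunct* if every column has more than $\nu$ rows outside every such union.

**Definition 2.** A set of rows is *private* if exactly one column contains it. It is *minimal private* if, in addition, none of its proper subsets is private.

Every private set contains a minimal private set. The empty set is not private, since $n\ge2$.

**Lemma 1 (LYM inequality).** *If no member of a family $\mathcal K$ of subsets of $[t]$ contains another, then $\sum_{S\in\mathcal K}1/\binom t{|S|}\le1$.*

*Proof.* Order $[t]$ uniformly at random. The set $S$ is an initial segment with probability $1/\binom t{|S|}$, and no two members of $\mathcal K$ can both be initial segments. ∎

### B. The Kautz–Singleton Construction

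Let $w>l$, let $q\ge w$ be a prime power, and fix $X\subseteq\mathbb F_q$ with $|X|=w$. The rows of the Kautz–Singleton matrix [2] are the $wq$ points of $X\times\mathbb F_q$. Its columns are the graphs $\{(x,f(x)):x\in X\}$ of the $q^{l+1}$ polynomials $f$ over $\mathbb F_q$ of degree at most $l$. Every column has weight $w$. Two columns share at most $l$ rows, because a nonzero polynomial of degree at most $l$ has at most $l$ roots.

## III. Main Results

### A. Sparse Codewords

Let $w=ld+1$. Arrange $w$ *slots* in $d$ *boxes*, one box with $l+1$ slots and the others with $l$ slots each. Let $p_k$ be the probability that $k$ distinct slots, chosen uniformly at random, all lie in one box. Thus $p_k=0$ for $k>l+1$.

**Lemma 2.** *Every $t\times n$ $d$-disjunct matrix with column weights at most $w$ satisfies*

$$
n\le\max_{1\le k\le l+1}p_k\binom tk. \tag{2}
$$

*Proof.* Let $\mathcal K$ be the family of all minimal private sets. Fix a column $A$ and place its rows in distinct slots uniformly at random. The rows in some box form a private set. Otherwise the contents of each box would lie in another column, and at most $d$ other columns would cover $A$. Hence some $S\in\mathcal K$ with $S\subseteq A$ always lands within one box, and the union bound gives

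$$
1\le\sum_{S\in\mathcal K,\ S\subseteq A}p_{|S|}.
$$

Each $S\in\mathcal K$ lies in exactly one column. Summing over the columns therefore gives

$$
n\le\sum_{S\in\mathcal K}p_{|S|}\le\left(\max_{1\le k\le l+1}p_k\binom tk\right)\sum_{S\in\mathcal K}\frac1{\binom t{|S|}},
$$

and the last sum is at most $1$ by Lemma 1. ∎

The main theorem of [1] now follows by evaluating (2).

**Theorem 1.** *Let $w=ld+1$. If $n^{1/(l+1)}$ is a prime power that is at least $w$, then the Kautz–Singleton matrix is $d$-disjunct, has constant column weight $w$, and has $t=wn^{1/(l+1)}$ rows.*

*Conversely, every $t\times n$ $d$-disjunct matrix with column weights at most $w$ satisfies the following.*

*(a) If $l=1$, then $t\ge\min\{\sqrt{nd(d+1)},\,n\}$.*

*(b) If $l\ge2$ and $t\ge\max\{d,l\}$, then $t^{l+1}\ge\frac12\,l!\,d^2\,n>C_{d,l}\,n$.*

*Proof.* (a) Here $p_1=1$ and $p_2=1/\binom{d+1}2$. So (2) says that $n\le t$ or $nd(d+1)\le t(t-1)$.

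(b) Choose the slots one at a time. If the first $i$ lie in one box, where $1\le i\le l$, then the next one joins them with probability at most

$$
\frac{l+1-i}{w-i}\le\frac l{w-1}=\frac1d.
$$

Hence $p_k\le d^{1-k}$, and (2) gives $n\le t^k/(k!\,d^{k-1})$ for some $k\in[l+1]$. Therefore

$$
\frac{t^{l+1}}n\ \ge\ t^{\,l+1-k}\prod_{i=2}^{k}(id)\ \ge\ \prod_{i=2}^{l+1}\min\{id,\,t\}. \tag{3}
$$

Since $t\ge\max\{d,l\}$, the last two factors on the right are each at least $d$, and the factor with index $i\le l-1$ is at least $i+1$. The product is thus at least $\frac12\,l!\,d^2$. Dropping the $+1$ from the denominator in (1) and using $l!\ge(l/e)^l$, we get

$$
C_{d,l}<\tfrac12\left(\tfrac{l-1}e\right)^l(d-1)^2<\tfrac12\,l!\,d^2 .
$$

For the construction, take $q=n^{1/(l+1)}$ in Section II-B. Any $d$ columns cover at most $ld<w$ rows of another column, so the matrix is $d$-disjunct. ∎

Inequality (3) holds with no condition on $t$. The condition in (b) is automatic once $n\ge\max\{d,2^l\}$. Indeed, the columns are distinct, so $2^t\ge n$ and $t\ge l$. If $t<d$, then each column has a private row, as it could otherwise be covered one row at a time. This would give $t\ge n\ge d$, a contradiction.

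The authors of [1] asked whether the gap between their lower and upper bounds, of order $d^{(l-1)/(l+1)}$, can be closed. Using the exact value of $p_k$ in (2) closes it.

**Theorem 2.** *Let $w=ld+1$ and $n\ge(d+l)^{l+1}$. Every $t\times n$ $d$-disjunct matrix with column weights at most $w$ satisfies*

$$
t^{l+1}\ge w(w-1)\cdots(w-l)\,n .
$$

*Proof.* Put $q=n^{1/(l+1)}\ge d+l$. We have $p_k=b_k/\binom wk$, where $b_k=\binom{l+1}k+(d-1)\binom lk$. Here $b_{l+1}=1$, and for $k\le l$,

$$
b_k\le(l+1)^{l+1-k}+(d-1)(l+1)^{l-k}=(d+l)(l+1)^{l-k}\le q^{\,l+1-k}.
$$

By (2), some $k\in[l+1]$ satisfies

$$
q^{\,l+1}\le q^{\,l+1-k}\,\frac{t^k}{w(w-1)\cdots(w-k+1)} .
$$

So $t/q$ is at least the geometric mean of $w,\dots,w-k+1$, which is at least the geometric mean of $w,\dots,w-l$. ∎

Since $w\ge d+l$, Theorem 2 applies whenever the construction in Theorem 1 does. It gives $t\ge(w-l)n^{1/(l+1)}>(1-1/d)\,wn^{1/(l+1)}$, so the construction is optimal within a factor $1-1/d$ for every $l$.

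### B. Noisy Test Outcomes

The same method gives the noisy bounds of [1, Theorems 6 and 7].

**Theorem 3.** *Let $\nu\ge0$ and $w=ld+\nu+1$. If $n^{1/(l+1)}$ is a prime power that is at least $w$, then the Kautz–Singleton matrix is $(d,\nu)$-disjunct, has constant column weight $w$, and has $t=wn^{1/(l+1)}$ rows.*

*Conversely, every $t\times n$ $(d,\nu)$-disjunct matrix with column weights at most $w$ satisfies the following.*

*(a) If $l=1$, then $t\ge\min\{\sqrt{nw(w-1)},\,(\nu+1)n\}$.*

*(b) If $l\ge2$ and $t\ge\max\{d+\nu,l\}$, then $t^{l+1}\ge\frac12\,l!\,(d+\nu)^2\,n$.*

*(c) If $n\ge(d+l)^{l+1}$, then $t^{l+1}\ge w(w-1)\cdots(w-l)\,n$.*

The proof is in the Appendix. Part (a) is Theorem 6 of [1]. Part (b) strengthens Theorem 7 of [1], whose lower bound on $t^{l+1}/n$ is less than $\frac12\left(\frac{l-1}e\right)^l(d+\nu)^2$. The proof of that theorem uses $t\ge l$ and $t\ge\binom{d+\nu+2}2$, which imply our condition on $t$.

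## IV. Conclusion & Discussion

The noiseless lower bounds for sparse codewords all follow from inequality (2), which combines a union bound within each column with the LYM inequality across columns.

For fixed $d$ and $l$, the constant in Theorem 2 cannot be improved. Rödl [7] showed that, as $t\to\infty$, there are families of $(1-o(1))\binom t{l+1}/\binom w{l+1}$ subsets of $[t]$ of size $w$, any two of which share at most $l$ elements. Such families are $d$-disjunct. We do not determine the optimal number of tests when $n<(d+l)^{l+1}$. In that range the maximum in (2) can occur at some $k\le l$, and it is natural to ask how far (2) is from the truth there.

## Appendix

### A. Proof of Theorem 3

Keep the $d$ boxes and add $\nu$ *spare* slots that belong to no box, so that there are $w$ slots in all. Define $p_k$ as before, using all $w$ slots. However the rows of a column are placed in distinct slots, some box holds a private set. Otherwise at most $d$ other columns would cover all but at most $\nu$ of its rows. The proof of Lemma 2 therefore applies, and (2) holds.

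(c) We still have $p_k=b_k/\binom wk$ with the same $b_k$, so the proof of Theorem 2 is unchanged.

(b) Put $D=(w-1)/l\ge d$. Choosing the slots one at a time gives $p_k\le D^{1-k}$, so (3) holds with $D$ in place of $d$. Its last two factors are each at least $d+\nu$, because $lD\ge d+\nu$ and $t\ge d+\nu$. The other factors have product at least $l!/2$, as before.

(a) Call a column *isolated* if it has more than $\nu$ private rows. We claim that a non-isolated column $A$ has weight $w$ and that all its pairs are private. To see this, put its private rows in spare slots. If $|A|<w$, the placement can be completed with at most one row in each box. If $A$ has a non-private pair, then neither row of the pair is private, and the placement can be completed with this pair in the box of size two. In either case no box holds a private set, which is impossible.

Now let $\mathcal K$ consist of the private singletons of the isolated columns and all pairs contained in non-isolated columns. Each member of $\mathcal K$ lies in exactly one column. No member contains another, since a private row of an isolated column lies in no other column. Lemma 1 gives

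$$
1\ge n\,\min\left\{\frac{\nu+1}t,\ \frac{w(w-1)}{t(t-1)}\right\},
$$

which implies (a).

Finally, in the Kautz–Singleton matrix any $d$ columns leave at least $w-ld=\nu+1$ rows of another column uncovered, so the matrix is $(d,\nu)$-disjunct. ∎
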